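\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,dsfont,stmaryrd,esint}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oA}{\overline{\mathcal{A}}}
\newcommand{\uA}{\underline{\mathcal{A}}}
\newcommand{\Wv}{\mathcal{V}^{1,2}}
\newcommand{\Wvo}{\dot{\mathcal{V}}^{1,2}}
\newcommand{\test}{\mathcal{C}_c^{\infty}}
\newcommand{\gV}{\nabla_{\!\mu}}
\newcommand{\gVp}{\nabla_{\!\mu}^{\|}}
\newcommand{\Pp}{\mathbb{P}_{\perp\|}}
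\newcommand{\one}{\mathds{1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Nul}{\mathsf{N}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\Neu}{(\mathcal{N})_2}
\newcommand{\Reg}{(\mathcal{R})_2}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sq}[1]{|\!|\!|#1|\!|\!|}
\let\div\relax
\DeclareMathOperator{\div}{div}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title[A short proof of solvability for Schr\"odinger equations]{A short proof of $L^2$-solvability for Schr\"odinger equations with reverse H\"older potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Morris--Turner that the Neumann and Regularity problems with $L^2$-data are well-posed for $-\div A\nabla u+aVu=0$ in $\R^{n+1}_+$ when the coefficients are $t$-independent and either Hermitian or block. An elementary Hardy-type inequality yields a decomposition of the boundary data at each scale, and this single decomposition gives both the quadratic estimates and the non-tangential maximal function bounds. Riesz transform bounds, interpolation, $L^p$-resolvent estimates, interior estimates for solutions and the method of continuity are not needed. The proof applies to potentials in the reverse H\"older class $B^q(\R^n)$ for all $q>1$ and $n\geq1$, whereas the original theorem assumes $q\geq\max\{\frac n2,2\}$ and $n\geq3$.
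\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Kato square root theorem of Auscher--Hofmann--Lacey--McIntosh--Tchamitchian~\cite{AHLMT} can be recast as a quadratic estimate for first-order operators~\cite{AKM,AAM1}. In that form, Auscher--Axelsson--McIntosh~\cite{AAM2} used it to solve boundary value problems with square integrable data for $t$-independent equations $\div A\nabla u=0$. Morris--Turner~\cite{MT} extended this theory to equations with a singular potential. Our purpose is to prove their main result, \cite[Theorem~1.1]{MT}, by a shorter and more elementary route.

Let $n\in\N$. We consider the equation
\begin{equation}\label{eq:main}
-\div_{t,x} A(x)\nabla_{t,x}u+a(x)V(x)u=0\quad\text{in }\R^{n+1}_+=(0,\infty)\times\R^n.
\end{equation}
The potential $V\geq0$ is locally integrable and belongs to $B^q(\R^n)$ for some $q>1$. We write $\llbracket V\rrbracket_q\leq\upsilon$, where $\upsilon\in[1,\infty)$, when
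\begin{equation}\label{eq:RH}
\Big(\fint_QV^q\Big)^{1/q}\leq\upsilon V_Q\quad\text{for all cubes }Q\subset\R^n,\qquad\text{where } V_Q\coloneqq\fint_QV.
\end{equation}
Set $\gV g\coloneqq(\nabla g,V^{1/2}g)$ for functions $g$ on $\R^n$. The coefficients $A:\R^n\to\mathcal L(\C^{n+1})$ and $a:\R^n\to\C$ are measurable. We assume that the $(n+2)\times(n+2)$ matrix $\cA\coloneqq\diag(A,a)$ satisfies
\begin{equation}\label{eq:ell}
\|\cA\|_\infty\leq\Lambda\quad\text{and}\quad
\Re\big\langle\cA(h,\gV g),(h,\gV g)\big\rangle\geq\lambda\big(\|h\|_2^2+\|\gV g\|_2^2\big)
\end{equation}
for all $h,g\in\test(\R^n)$, with constants $0<\lambda\leq\Lambda<\infty$. The matrix $A$ is \textit{block} if $A_{0,j}=A_{j,0}=0$ for $1\leq j\leq n$, where the index $0$ refers to the $t$-direction.

The Neumann problem for $-\Delta+V$ with $V\in B^\infty$ was solved by Shen in~\cite{Shen94}. For non-smooth complex coefficients, Bailey~\cite{Bailey} proved Kato estimates for a class of potentials that contains $B^2$, and Morris--Turner~\cite{MT} solved the boundary value problems for \eqref{eq:main} when $n\geq3$ and $q\geq\max\{\frac n2,2\}$. Dumont--Morris~\cite{DM} have since treated $L^p$-data in the block case, with the same range of $n$ and $q$, taking the quadratic estimates of \cite{MT} as their starting point. We know of no other proof of \cite[Theorem~1.1]{MT}.

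The proof in \cite{MT} has three substantial parts. The quadratic estimates rest on the second-order Riesz transform bounds of Shen~\cite{Shen95} and Auscher--Ben Ali~\cite{AB}. The non-tangential estimates rest on reverse H\"older inequalities for gradients of solutions and on $L^p$-resolvent bounds, which in turn need an interpolation theory for adapted Sobolev spaces and Shneiberg's theorem. The Hermitian case uses analytic dependence of the functional calculus and the method of continuity.

We replace these inputs to the first two parts by the Hardy-type inequality
\[
\sum_{Q\text{ dyadic}}\ell(Q)^{n-2}\min\{1,\ell(Q)^2V_{3Q}\}^q\Big(\fint_{3Q}|g|\Big)^2\lesssim\|\gV g\|_2^2.
\]
It follows in a few lines from Plancherel's theorem and the pointwise identity \eqref{eq:pointwise} below. It allows us to smooth $g$ by an ordinary convolution, so the regularity theory of $-\Delta+V$ never enters. The outcome is Proposition~\ref{prop:dec}, which does not involve the coefficients and which serves for both estimates. In the third part, a short orthogonality argument replaces the perturbation theory.

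Much of the framework is inherited. The operator $DB$ and the division of dyadic cubes into homogeneous and inhomogeneous ones are from \cite{MT}. The separate treatment of the component that carries $V^{1/2}$ is due to Bailey~\cite{Bailey}. The principal part approximation and the stopping-time argument are those of \cite{AHLMT,AKM,AAM1}, with test functions modelled on Auscher--Ros\'en--Rule~\cite{ARR}. The semigroup representation follows Auscher--Axelsson~\cite{AA}, and the Rellich identity and block symmetry are from \cite{AAM2}. Comparing the semigroup with a resolvent to bound its maximal function goes back to Auscher--Axelsson--Hofmann~\cite{AAH}. When $V\equiv0$, Auscher--Stahlhut~\cite[Theorem~9.9]{AS} already avoid $L^p$-resolvent bounds by using Poincar\'e inequalities. Duality arguments for well-posedness are also familiar (see, for instance, \cite{AmA}). What we believe to be new is Lemma~\ref{lem:Hardy}, Proposition~\ref{prop:dec}, and the resulting range of potentials.

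We now formulate the boundary value problems. For functions $u$ on $\R^{n+1}_+$, set
\[
\gVp u\coloneqq(\nabla_xu,V^{1/2}u),\qquad\gV u\coloneqq(\partial_tu,\gVp u),\qquad\partial_{\nu_A}u\coloneqq(A\nabla_{t,x}u)_0.
\]
A \textit{weak solution} of \eqref{eq:main} is a function $u\in W^{1,2}_\loc(\R^{n+1}_+)$ such that $\gV u\in L^2_\loc$ and $\iint(\cA\gV u,\gV\varphi)=0$ for all $\varphi\in\test(\R^{n+1}_+)$. With $Q(x,t)\coloneqq\{y:|y-x|_\infty<t\}$ and $W(x,t)\coloneqq(t,2t)\times Q(x,t)$, define
\[
N_*F(x)\coloneqq\sup_{t>0}\Big(\fint_{W(x,t)}|F|^2\Big)^{1/2}.
\]
We say that $F$ has \textit{Whitney limit} $f$ if $\lim_{t\to0^+}\fint_{W(x,t)}|F-f(x)|^2=0$ for almost every $x\in\R^n$. Let $\Wvo(\R^n)$ be the completion of $\test(\R^n)$ in the norm $\|\gV g\|_2$.

Both problems ask for a weak solution $u$ with $N_*(\gV u)\in L^2(\R^n)$. The Neumann problem $\Neu$ with data $h\in L^2(\R^n)$ requires that $\partial_{\nu_A}u$ has Whitney limit $h$. The Regularity problem $\Reg$ with data $g\in\Wvo(\R^n)$ requires that $\gVp u$ has Whitney limit $\gV g$. A problem is \textit{well-posed} if it has exactly one solution for each datum, modulo constants when $V\equiv0$.

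\begin{thm}\label{thm:WP}
Suppose that $n\in\N$, $q>1$, $\llbracket V\rrbracket_q\leq\upsilon$ and that \eqref{eq:ell} holds. If $A$ is block, or if $A$ is Hermitian and $a$ is real-valued, then the following hold:
\begin{enumerate}
\item The problem $\Neu$ is well-posed. The solution $u$ with data $h$ satisfies
\[
\int_0^\infty\|t\partial_t\gV u\|_2^2\frac{\dd t}t\eqsim\|N_*(\gV u)\|_2^2\eqsim\|h\|_2^2
\quad\text{and}\quad\lim_{t\to0^+}\|\partial_{\nu_A}u(t,\cdot)-h\|_2=0.
\]
\item The problem $\Reg$ is well-posed. The solution $u$ with data $g$ satisfies
\[
\int_0^\infty\|t\partial_t\gV u\|_2^2\frac{\dd t}t\eqsim\|N_*(\gV u)\|_2^2\eqsim\|\gV g\|_2^2
\quad\text{and}\quad\lim_{t\to0^+}\|\gVp u(t,\cdot)-\gV g\|_2=0.
\]
\end{enumerate}
The implicit constants depend only on $n$, $\lambda$, $\Lambda$, $\upsilon$ and $\min\{q,2\}$.
\end{thm}

For $n\geq3$ and $q\geq\max\{\frac n2,2\}$ this is \cite[Theorem~1.1]{MT}, with the same dependence of constants. The Fatou-type result \cite[Theorem~1.3]{MT} is obtained along the way, also in the larger range.

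\begin{thm}\label{thm:Fatou}
Suppose that $n\in\N$, $q>1$, $\llbracket V\rrbracket_q\leq\upsilon$ and that \eqref{eq:ell} holds. There is a topological splitting $\{(h,\gV g):h\in L^2(\R^n),\,g\in\Wvo(\R^n)\}=\Hil^+\oplus\Hil^-$ with the following property. If $u$ is a weak solution with $N_*(\gV u)\in L^2(\R^n)$, then $(\partial_{\nu_A}u,\gVp u)$ converges as $t\to0^+$ to some $f\in\Hil^+$, both in $L^2$ and as a Whitney limit, and
\[
\int_0^\infty\|t\partial_t\gV u\|_2^2\frac{\dd t}t\eqsim\|N_*(\gV u)\|_2^2\eqsim\|f\|_2^2,
\]
with constants as in Theorem~\ref{thm:WP}.
\end{thm}

We do not reprove the other two theorems in the introduction of \cite{MT}, which concern perturbations and $L^{n/2}$-potentials, although Remark~\ref{rem:Ln2} gives the quadratic estimates for the latter. Apart from textbook real analysis, we use only the density of test functions recalled in Section~\ref{ssec:Sob} and the abstract operator theory stated in Appendix~\ref{sec:app}. No result of \cite{MT} is assumed, nor is the Kato theorem for $V\equiv0$.

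Section~\ref{sec:pre} contains the Hardy-type inequality and Section~\ref{sec:QE} the quadratic estimates. Solutions are represented by a semigroup in Section~\ref{sec:IVP}, where the trace maps are also inverted. The non-tangential estimates are in Section~\ref{sec:NT}, and the two theorems are deduced in Section~\ref{sec:con}.

By H\"older's inequality we may and do assume that $q\in(1,2]$. The inner products on $L^2(\R^n;\C^N)$ and $\C^N$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$, and $M$ is the Hardy--Littlewood maximal operator. The domain, range and null space of an operator are denoted by $\D$, $\Ran$ and $\Nul$. For a family $(X_t)_{t>0}$ of functions on $\R^n$, we write
\[
\sq{X_t}\coloneqq\Big(\int_0^\infty\|X_t\|_2^2\frac{\dd t}t\Big)^{1/2}.
\]
Implicit constants depend only on $n$, $q$, $\upsilon$ and the bound and ellipticity of the coefficients.

\section{Preliminaries}\label{sec:pre}

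\subsection{Adapted Sobolev Spaces}\label{ssec:Sob}

Let $\Wv\coloneqq\{g\in W^{1,2}(\R^n):V^{1/2}g\in L^2\}$. With this domain, $\gV$ is a closed injective operator from $L^2(\R^n)$ to $L^2(\R^n;\C^{n+1})$. For any locally integrable $V\geq0$, the space $\test(\R^n)$ is dense in $\Wv$ for the graph norm (see \cite[Theorem~1.8.1]{Davies}). Hence
\[
\cG\coloneqq\overline{\Ran(\gV)}=\overline{\gV\test(\R^n)}=\{\gV g:g\in\Wvo(\R^n)\}.
\]

The second estimate below is the Fefferman--Phong inequality of \cite{Shen95,AB}.

\begin{lem}\label{lem:FP}
For each cube $Q$, the set $U_Q\coloneqq\{x\in Q:V(x)\geq\frac12V_Q\}$ satisfies $|U_Q|\gtrsim|Q|$. Moreover, if $p\in\{1,2\}$ and $g\in W^{1,p}(Q)$, then
\begin{equation}\label{eq:FP}
\min\{\ell(Q)^{-1},V_Q^{1/2}\}\,\|g\|_{L^p(Q)}\lesssim\|\gV g\|_{L^p(Q)}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $V_Q>0$. H\"older's inequality and \eqref{eq:RH} give
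\[
\tfrac12V_Q\leq|Q|^{-1}\int_{U_Q}V\leq\upsilon V_Q(|U_Q|/|Q|)^{1-1/q},
\]
so $|U_Q|\gtrsim|Q|$. With $c=\fint_Qg$, the Poincar\'e inequality then yields
\[
\|g\|_{L^p(Q)}\lesssim\|g-c\|_{L^p(Q)}+\|g\|_{L^p(U_Q)}\lesssim\ell(Q)\|\nabla g\|_{L^p(Q)}+V_Q^{-1/2}\|V^{1/2}g\|_{L^p(Q)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:G}
It holds that $\cG=\{\gV g:g\in W^{1,2}_\loc(\R^n),\ \gV g\in L^2\}$.
\end{lem}

\begin{proof}
Suppose that $g_j\in\test$ and that $\gV g_j$ converges in $L^2$. Then $g_j$ converges in $W^{1,2}_\loc$. This follows from \eqref{eq:FP} if $V\not\equiv0$, and from the Poincar\'e inequality, after subtracting constants, if $V\equiv0$. This proves one inclusion.

Conversely, let $g\in W^{1,2}_\loc$ with $\gV g\in L^2$. Set $Q_R=Q(0,R)$, and take $\eta_R\in\test(Q_R)$ with $0\leq\eta_R\leq1$, $\eta_R=1$ on $Q_{R/2}$ and $|\nabla\eta_R|\lesssim1/R$. Let $c_R=\fint_{Q_R}g$ if $R^2V_{Q_R}\leq1$, and $c_R=0$ otherwise. In both cases, the Poincar\'e inequality and \eqref{eq:FP} give
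\[
R^{-2}\int_{Q_R}|g-c_R|^2+|c_R|^2\int_{Q_R}V\lesssim\|\gV g\|_2^2.
\]
So the functions $\gV(\eta_R(g-c_R))\in\cG$ are bounded in $L^2$, and they equal $\gV g-(0,c_RV^{1/2})$ on $Q_{R/2}$. If $V\not\equiv0$, then $\int_{Q_R}V\geq\upsilon^{-1}|Q_R|^{1-1/q}\|V\|_{L^q(Q_R)}\to\infty$, so $c_R\to0$. In all cases these functions converge weakly to $\gV g$, which therefore lies in $\cG$.
\end{proof}

\subsection{Averages and a Hardy-Type Inequality}

For $t>0$, let $\Delta_t$ be the set of dyadic cubes $Q$ with $t\leq\ell(Q)<2t$. We use three averaging operators:
\begin{itemize}
\item $E_tf(x)\coloneqq\fint_Qf$, where $x\in Q\in\Delta_t$;
\item $K_tf(x)\coloneqq\fint_{Q(x,6t)}f$;
\item $S_tf\coloneqq\phi_t*f$, where $\phi_t=t^{-n}\phi(\cdot/t)$ and $\phi\geq0$ is a fixed even smooth function, with integral one and compact support in the open unit ball.
\end{itemize}
The following estimates are classical (see \cite{AT,AHLMT}).

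\begin{lem}\label{lem:LP}
If $f\in L^2(\R^n)$ and $g\in W^{1,2}(\R^n)$, then
\[
\sq{t\nabla S_tf}+\sq{(S_t-E_t)f}\lesssim\|f\|_2\quad\text{and}\quad
\sq{t^{-1}(S_t-I)g}+\sq{t^{-1}(K_t-I)g}\lesssim\|\nabla g\|_2.
\]
\end{lem}

\begin{proof}
The symbols of $S_1$ and $K_1$ are $1+O(\min\{1,|\xi|^2\})$, and the first decays rapidly. So three of the bounds follow from Plancherel's theorem. For $S_t-E_t$, take the orthogonal decomposition $f=\sum_{j\in\Z}d_j$ with $d_j=(E_{2^{j-1}}-E_{2^j})f$, and let $\ell$ be the side-length of the cubes in $\Delta_t$.

If $2^j\leq\ell$, then $E_td_j=0$ and $|S_td_j|\lesssim2^jt^{-1}K_t|d_j|$, since $d_j$ has mean zero on dyadic cubes of side $2^j$. If $2^j>\ell$, then $d_j$ is constant on dyadic cubes of side $2^{j-1}\geq\ell$. Hence $E_td_j=d_j$, and $S_td_j=d_j$ except within distance $t$ of the boundaries of those cubes. There, $|S_td_j|$ is at most the largest neighbouring value of $|d_j|$. In both cases
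\[
\|(S_t-E_t)d_j\|_2\lesssim\min\{2^j/t,t/2^j\}^{1/2}\|d_j\|_2,
\]
and Schur's test completes the proof.
\end{proof}

The next lemma is the inequality displayed in the introduction.

\begin{lem}\label{lem:Hardy}
Let $g\in\Wv$ and define
\[
\sigma_t(x)\coloneqq t^{-1}\min\{1,\ell(Q)^2V_{3Q}\}^{q/2}\fint_{3Q}|g|\qquad\text{for }x\in Q\in\Delta_t.
\]
Then $\sq{\sigma_t}\lesssim\|\gV g\|_2$.
\end{lem}

\begin{proof}
Set $G=|g|$, so that $|\nabla G|\leq|\nabla g|$, and set $m_t(x)=t^{-1}\min\{1,t^2V(x)\}^{q/2}$. Since $q>1$,
\begin{equation}\label{eq:pointwise}
\int_0^\infty m_t(x)^2\frac{\dd t}t=\frac q{2q-2}V(x).
\end{equation}
Let $Q\in\Delta_t$. If $x\in U_{3Q}$, then $V_{3Q}\leq2V(x)$ and $3Q\subseteq Q(x,6t)$, so the value of $\sigma_t$ on $Q$ is at most a constant times $m_t(x)K_tG(x)$. As $|U_{3Q}|\gtrsim|Q|$, we obtain $\int_Q\sigma_t^2\lesssim\int_{3Q}(m_tK_tG)^2$. Summing over $Q$ and using $m_t\leq t^{-1}$ gives
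\[
\|\sigma_t\|_2\lesssim t^{-1}\|K_tG-G\|_2+\|m_tG\|_2.
\]
Lemma~\ref{lem:LP} and \eqref{eq:pointwise} now show that $\sq{\sigma_t}\lesssim\|\nabla g\|_2+\|V^{1/2}g\|_2$.
\end{proof}

\section{Quadratic Estimates}\label{sec:QE}

We write vectors in $\C^{n+2}=\C\oplus\C^n\oplus\C$ as $v=(v_\perp,v_\|,v_\mu)$, and we set $v_{\|\mu}=(v_\|,v_\mu)$ and $\Pp v=(v_\perp,v_\|,0)$. The operator
\[
Dv\coloneqq-(\gV^*v_{\|\mu},\gV v_\perp),\qquad\D(D)\coloneqq\Wv\oplus\D(\gV^*),
\]
is self-adjoint on $L^2(\R^n;\C^{n+2})$. Since $\gV$ is injective, $\Hil\coloneqq\overline{\Ran(D)}=L^2(\R^n)\oplus\cG$. Let $B$ be multiplication by a matrix function of the form $\diag(B',b)$, with $b$ scalar, such that
\begin{equation}\label{eq:B}
\|B\|_\infty\leq K\quad\text{and}\quad\Re\langle Bv,v\rangle\geq\kappa\|v\|_2^2\quad\text{for all }v\in\Hil,
\end{equation}
where $0<\kappa\leq K<\infty$. If $\mathbb P$ is the orthogonal projection onto $\Hil$, then $J\coloneqq\mathbb PB|_\Hil$ is invertible on $\Hil$ by the Lax--Milgram lemma. By Theorem~\ref{thm:bisect}, the operators
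\[
R_t\coloneqq(I+itDB)^{-1}\quad\text{and}\quad\Theta_t\coloneqq tDB(I+(tDB)^2)^{-1}=\tfrac1{2i}(R_{-t}-R_t)
\]
are bounded uniformly in $t\in\R$. The restriction of $DB$ to $\Hil$ is $T\coloneqq DJ$.

\begin{thm}\label{thm:QE}
If $q>1$ and $\llbracket V\rrbracket_q\leq\upsilon$, then $\sq{\Theta_tf}\lesssim\|f\|_2$ for all $f\in L^2(\R^n;\C^{n+2})$. Consequently, the conclusions of Theorem~\ref{thm:Mc} hold for $T$.
\end{thm}

\begin{proof}
We have $L^2=\Hil\oplus\Nul(DB)$, and $\Theta_t$ vanishes on $\Nul(DB)$. On $\Hil$, the estimate is the combination of Propositions~\ref{prop:PP} and~\ref{prop:Carleson} below. It also holds for $B^*$, which satisfies the same hypotheses as $B$. Since $T^*=J^*(DJ^*)(J^*)^{-1}$ is similar to the restriction of $DB^*$ to $\Hil$, Theorem~\ref{thm:Mc} applies.
\end{proof}

\subsection{A Decomposition at Each Scale}

A dyadic cube $Q$ is called \textit{homogeneous} if $\ell(Q)^2V_{3Q}\leq1$, and \textit{inhomogeneous} otherwise. Let $\Omega_t$ be the union of the homogeneous cubes in $\Delta_t$. The next result concerns a dense subspace of $\Hil$.

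\begin{prop}\label{prop:dec}
Let $f=(h,\gV g)$ with $h\in L^2(\R^n)$ and $g\in\Wv$. For each $t>0$ we can write
\[
f=Dv_t+w_t+z_t,
\]
where $v_t\in\D(D)$, $w_t\in W^{1,2}(\R^n;\C^{n+2})$ and $\Pp z_t=0$, in such a way that
\begin{equation}\label{eq:dec1}
\sq{t^{-1}v_t}+\sq{t\nabla w_t}+\sq{w_t-\one_{\Omega_t}E_t\Pp f}+\sq{\min\{1,tV^{1/2}\}z_t}\lesssim\|f\|_2
\end{equation}
and
\begin{equation}\label{eq:dec2}
\Big(\fint_Q|z_t|^2\Big)^{1/2}\lesssim\fint_{5Q}|f|\qquad\text{for all }Q\in\Delta_t.
\end{equation}
\end{prop}

\begin{proof}
Set $g_t\coloneqq S_t(\one_{\Omega_t}g)$ and $k_t\coloneqq(I+t^2\gV^*\gV)^{-1}h$, and define
\[
v_t\coloneqq-(g-g_t,t^2\gV k_t),\qquad w_t\coloneqq(k_t,\nabla g_t,0),\qquad z_t\coloneqq(0,0,V^{1/2}g_t).
\]
Step 1 shows that $z_t\in L^2$, so $g_t\in\Wv$. Then $Dv_t=(h-k_t,\gV(g-g_t))$, which gives the decomposition. By Lemma~\ref{lem:LP}, we may replace $E_t$ by $S_t$ in \eqref{eq:dec1}. We use the function $\sigma_t$ from Lemma~\ref{lem:Hardy} and the kernel bound
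\begin{equation}\label{eq:kernel}
t^j|\nabla^jS_t(\one_Qg)|\lesssim\one_{3Q}\fint_Q|g|\qquad\text{for }Q\in\Delta_t\text{ and }j\in\{0,1,2\}.
\end{equation}

\textit{Step 1: The term $z_t$.} In this step, sums run over the homogeneous cubes $Q'\in\Delta_t$. By \eqref{eq:kernel}, we have $|g_t|^2\lesssim\sum_{Q'}\one_{3Q'}(\fint_{Q'}|g|)^2$. Hence \eqref{eq:FP} with $p=1$ gives, for $Q\in\Delta_t$,
\[
\fint_Q|z_t|^2\lesssim\sum_{Q'\subset3Q}V_{3Q'}\Big(\fint_{3Q'}|g|\Big)^2\lesssim\Big(\fint_{5Q}|\gV g|\Big)^2,
\]
which proves \eqref{eq:dec2}. Since $1<q\leq2$, we have $\min\{1,t^2V\}V\leq t^{-2}(t^2V)^q$. So \eqref{eq:RH} implies that
\[
\|\min\{1,tV^{1/2}\}z_t\|_2^2\lesssim\sum_{Q'}|Q'|\,t^{-2}(t^2V_{3Q'})^q\Big(\fint_{Q'}|g|\Big)^2\lesssim\|\sigma_t\|_2^2,
\]
and Lemma~\ref{lem:Hardy} bounds the last term in \eqref{eq:dec1}.

\textit{Step 2: The remaining terms involving $g$.} Let $r_t\coloneqq S_tg-g_t=S_t(\one_{\Omega_t^c}g)$. On each inhomogeneous cube $Q\in\Delta_t$ we have $\sigma_t=t^{-1}\fint_{3Q}|g|$, so \eqref{eq:kernel} gives
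\[
t^{-1}\|r_t\|_2+\|\nabla r_t\|_2+t\|\nabla^2r_t\|_2+\|\one_{\Omega_t^c}\nabla S_tg\|_2\lesssim\|\sigma_t\|_2.
\]
By Lemmas~\ref{lem:LP} and~\ref{lem:Hardy}, each of the three families
\begin{align*}
t^{-1}(g-g_t)&=t^{-1}(I-S_t)g+t^{-1}r_t,\\
t\nabla^2g_t&=t\nabla S_t\nabla g-t\nabla^2r_t,\\
\nabla g_t-\one_{\Omega_t}S_t\nabla g&=\one_{\Omega_t^c}\nabla S_tg-\nabla r_t
\end{align*}
therefore has norm $\sq{\cdot}\lesssim\|\gV g\|_2$.

\textit{Step 3: The terms involving $h$.} The spectral theorem gives $\sq{t\gV k_t}\leq\|h\|_2$. So it only remains to bound the $L^2$-norm of
\[
k_t-\one_{\Omega_t}S_th=\one_{\Omega_t^c}k_t+\one_{\Omega_t}(I-S_t)k_t-\one_{\Omega_t}S_t(h-k_t)
\]
by a constant times $t\|\gV k_t\|_2$. For the first term on the right, apply \eqref{eq:FP} with $p=2$ on $3Q$ for each inhomogeneous $Q\in\Delta_t$. For the second, use $\|(I-S_t)k_t\|_2\leq t\|\nabla k_t\|_2$. For the third, let $Q\in\Delta_t$ be homogeneous and $x\in Q$. The function $\varphi=\phi_t(x-\cdot)$ is supported in $3Q$, and homogeneity gives $\|\gV\varphi\|_2\lesssim t^{-1}|Q|^{-1/2}$. Hence
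\[
|S_t(h-k_t)(x)|=t^2|\langle\gV k_t,\gV\varphi\rangle|\lesssim t|Q|^{-1/2}\|\gV k_t\|_{L^2(3Q)}.
\]
Square, integrate over $Q$ and sum over the cubes to complete the proof.
\end{proof}

\subsection{The Principal Part Approximation}

We need three properties of the resolvents.

\begin{lem}\label{lem:res}
There exists $c>0$ such that the following hold for $t>0$ and $X_t\in\{R_t,\Theta_t\}$:
\begin{enumerate}
\item $\|X_tDv\|_2\lesssim t^{-1}\|v\|_2$ for all $v\in\D(D)$;
\item $\|\Theta_tz\|_2\lesssim\|\min\{1,tV^{1/2}\}z\|_2$ for all $z\in L^2$ with $\Pp z=0$;
\item $\|X_tv\|_{L^2(Q)}\lesssim\sum_{m\in\Z^n}e^{-c|m|}\|v\|_{L^2(Q+\ell(Q)m)}$ for all $v\in L^2$ and $Q\in\Delta_t$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $Dv=DBJ^{-1}\mathbb Pv$ and use $\pm itR_{\pm t}DB=I-R_{\pm t}$ on $\D(DB)$.

For (2), split $z=z'+z''$ with $z'=\one_{\{t^2V\leq1\}}z$. The structure of $B$ shows that $z'\in\D(DB)$ with $DBz'=-(bV^{1/2}z'_\mu,0,0)$. Hence
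\[
\|\Theta_tz\|_2\lesssim t\|DBz'\|_2+\|z''\|_2\lesssim\|tV^{1/2}z'\|_2+\|z''\|_2.
\]

For (3), we use the usual exponential weights. If $\eta$ is real, bounded and Lipschitz, then $\gV(\eta g)=\eta\gV g+(g\nabla\eta,0)$ for $g\in\Wv$. By duality, multiplication by $\eta$ preserves $\D(D)$, and the commutator satisfies $|[D,\eta]v|\leq|\nabla\eta||v|$. Let $v$ be supported in a cube $Q'$, and set $y=R_{\pm t}v$ and $\eta=\exp(\frac ct\min\{\dist(\cdot,Q'),\dist(Q,Q')\})$. Then $\eta y=R_{\pm t}(v\pm it[D,\eta]By)$, so
\[
\|\eta y\|_2\lesssim\|v\|_2+cK\|\eta y\|_2.
\]
For small $c$ the last term can be absorbed, so $\|y\|_{L^2(Q)}\lesssim e^{-c\dist(Q,Q')/t}\|v\|_2$. Summing over $Q'\in\Delta_t$ gives (3).
\end{proof}

Define the matrix function $\gamma_t$ by $\gamma_t\xi\coloneqq\sum_{Q'\in\Delta_t}\Theta_t(\one_{Q'}\xi)$ for $\xi\in\C^{n+2}$. By Lemma~\ref{lem:res}(3), the sum converges in $L^2_\loc$ and
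\begin{equation}\label{eq:gamma}
\fint_Q|\gamma_t|^2\lesssim1\quad\text{for all }Q\in\Delta_t,\qquad\text{hence}\qquad\|\gamma_tE_t\|_{L^2\to L^2}\lesssim1.
\end{equation}
Set $\widetilde\gamma_t\coloneqq\one_{\Omega_t}\gamma_t\Pp$.

\begin{prop}\label{prop:PP}
It holds that $\sq{\Theta_tf-\widetilde\gamma_tE_tf}\lesssim\|f\|_2$ for all $f\in\Hil$.
\end{prop}

\begin{proof}
By density and Fatou's lemma, we may take $f$ as in Proposition~\ref{prop:dec}. Then
\[
\Theta_tf-\widetilde\gamma_tE_tf=\Theta_tDv_t+\Theta_tz_t+\gamma_tE_t(w_t-\one_{\Omega_t}E_t\Pp f)+(\Theta_t-\gamma_tE_t)w_t.
\]
The first three terms are controlled by \eqref{eq:dec1}, using Lemma~\ref{lem:res}(1), Lemma~\ref{lem:res}(2) and \eqref{eq:gamma} respectively. On a cube $Q\in\Delta_t$ of side $\ell$, the last term equals $\sum_{m\in\Z^n}\Theta_t(\one_{Q+\ell m}(w_t-\fint_Qw_t))$. So Lemma~\ref{lem:res}(3) and the inequalities of Minkowski and Poincar\'e give
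\[
\|(\Theta_t-\gamma_tE_t)w_t\|_2\lesssim\sum_me^{-c|m|}\|w_t(\cdot+\ell m)-E_tw_t\|_2\lesssim\sum_me^{-c|m|}(1+|m|)\,t\|\nabla w_t\|_2,
\]
and \eqref{eq:dec1} applies again.
\end{proof}

\subsection{The Carleson Measure Bound}

We first construct test functions on homogeneous cubes. They are chosen in $\Hil$, so that Proposition~\ref{prop:PP} applies to them directly.

\begin{lem}\label{lem:test}
There exists $C_0\geq1$ with the following property. For each homogeneous cube $Q$ and each unit vector $\xi=\Pp\xi\in\C^{n+2}$, there exists $f\in\Hil$ such that
\[
\|f\|_2^2\leq C_0|Q|,\qquad\Re\Big(\fint_Qf,\xi\Big)\geq\frac34,\qquad\int_0^{\ell(Q)}\|\widetilde\gamma_tE_tf\|_2^2\frac{\dd t}t\leq C_0|Q|.
\]
\end{lem}

\begin{proof}
Let $Q$ have side $\ell$ and centre $x_Q$. Take $\eta\in\test(3Q)$ with $0\leq\eta\leq1$, $\eta=1$ on $Q$ and $|\nabla\eta|\lesssim1/\ell$. For $\varepsilon>0$, set
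\[
f_0\coloneqq\big(\eta\xi_\perp,\gV[\eta\,\xi_\|\cdot(x-x_Q)]\big)\quad\text{and}\quad f\coloneqq R_{\varepsilon\ell}f_0=f_0-i\varepsilon\ell DBf.
\]
Both functions lie in $\Hil$, and $\Pp f_0=\xi$ on $Q$. Homogeneity gives $\|f\|_2\lesssim\|f_0\|_2\lesssim|Q|^{1/2}$, uniformly in $\varepsilon$.

For $\delta\in(0,1)$, take $\theta\in\test(Q)$ with $0\leq\theta\leq1$, $\|\one_Q-\theta\|_2^2\lesssim\delta|Q|$ and $|\nabla\theta|\lesssim1/(\delta\ell)$. Homogeneity also gives $\|D(\theta\xi)\|_2\lesssim|Q|^{1/2}/(\delta\ell)$. Since $D$ is self-adjoint,
\[
\Big|\int_Q(f,\xi)-|Q|\Big|\leq|\langle f-f_0,(\one_Q-\theta)\xi\rangle|+\varepsilon\ell|\langle Bf,D(\theta\xi)\rangle|\lesssim(\delta^{1/2}+\varepsilon/\delta)|Q|.
\]
We fix $\delta$ and then $\varepsilon$ so small that the left side is at most $\frac14|Q|$. Finally, we have $\|\Theta_tf\|_2\lesssim t\|DBf\|_2\lesssim t(\varepsilon\ell)^{-1}|Q|^{1/2}$, so the last estimate follows from Proposition~\ref{prop:PP}.
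\end{proof}

\begin{prop}\label{prop:Carleson}
It holds that $\sq{\widetilde\gamma_tE_tf}\lesssim\|f\|_2$ for all $f\in L^2(\R^n;\C^{n+2})$.
\end{prop}

\begin{proof}
For a measure $\nu$ on $\R^{n+1}_+$, let $\|\nu\|$ be the supremum of $\nu(\mathcal C(Q))/|Q|$ over all dyadic cubes, where $\mathcal C(Q)=(0,\ell(Q)]\times Q$. Carleson's embedding theorem states that $\iint|E_tf|^2\dd\nu\lesssim\|\nu\|\|f\|_2^2$. So it suffices to bound $\|\nu\|$ for the measure $|\widetilde\gamma_t(x)|^2\dd x\dd t/t$.

Each row of $\widetilde\gamma_t(x)$ acts as $\zeta\mapsto(\zeta,\beta_t(x))$ for some vector $\beta_t(x)\in\Pp\C^{n+2}$. Set $L=\sqrt{32}\,C_0$. The space $\Pp\C^{n+2}$ is covered by boundedly many cones
\[
\Gamma_\xi\coloneqq\big\{\beta:\big|\beta-|\beta|\xi\big|\leq|\beta|/(4L)\big\},\qquad\xi=\Pp\xi,\quad|\xi|=1.
\]
We therefore fix a row, a cone and $\delta\in(0,1)$, and consider
\[
\dd\nu\coloneqq\one_{(\delta,1/\delta)}(t)\,\one_{\Gamma_\xi}(\beta_t(x))\,|\beta_t(x)|^2\frac{\dd x\dd t}t.
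\]
By \eqref{eq:gamma} we have $\|\nu\|<\infty$, and we need a bound that is independent of $\delta$. As $\beta_t$ vanishes outside $\Omega_t$, the part of $\nu$ in any box $\mathcal C(Q')$ is carried by the boxes over the maximal homogeneous subcubes of $Q'$. Hence $\|\nu\|$ is already the supremum over homogeneous cubes.

Let $Q$ be homogeneous and take $f$ from Lemma~\ref{lem:test}. Let $\{Q_k\}$ be the maximal dyadic subcubes of $Q$ for which
\[
\Re\Big(\fint_{Q_k}f,\xi\Big)<\frac12\qquad\text{or}\qquad\Big|\fint_{Q_k}f\Big|>L.
\]
Those of the second kind have total measure at most $L^{-2}\|f\|_2^2\leq|Q|/(32C_0)$. If $Z$ is the union of those of the first kind, then
\[
\tfrac34|Q|\leq\Re\int_Q(f,\xi)\leq\tfrac12|Q|+(C_0|Q||Q\setminus Z|)^{1/2},
\]
so $|Q\setminus Z|\geq|Q|/(16C_0)$. Thus $\sum_k|Q_k|\leq(1-\tau)|Q|$ with $\tau=1/(32C_0)$.

If $(t,x)\in\mathcal C(Q)\setminus\bigcup_k\mathcal C(Q_k)$, then $\zeta=E_tf(x)$ satisfies $\Re(\zeta,\xi)\geq\frac12$ and $|\zeta|\leq L$. This implies that $|(\zeta,\beta)|\geq\frac14|\beta|$ for all $\beta\in\Gamma_\xi$. Therefore
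\[
\nu(\mathcal C(Q))\leq16\int_0^{\ell(Q)}\|\widetilde\gamma_tE_tf\|_2^2\frac{\dd t}t+\sum_k\nu(\mathcal C(Q_k))\leq\big(16C_0+(1-\tau)\|\nu\|\big)|Q|,
\]
and so $\|\nu\|\leq16C_0/\tau$.
\end{proof}

\begin{rem}\label{rem:Ln2}
Theorem~\ref{thm:QE} also holds when $n\geq3$ and $0\leq V\in L^{n/2}(\R^n)$, with constants that depend on $\|V\|_{n/2}$. In this case $\ell(Q)^2V_{3Q}\lesssim\|V\|_{n/2}$ for every cube, so we declare all cubes homogeneous. Then $\Omega_t=\R^n$, $r_t=0$ and $g_t=S_tg\in W^{1,2}=\Wv$. As \eqref{eq:dec2} is not used in this section, only the last term in \eqref{eq:dec1} needs a new argument. With $2^*=2n/(n-2)$, we have $|S_tg|\lesssim\min\{Mg,t^{1-n/2}\|g\|_{2^*}\}$. Splitting the integral at $t=V^{-1/2}$ gives the pointwise bound
\[
\int_0^\infty\min\{1,t^2V\}V|S_tg|^2\frac{\dd t}t\lesssim V(Mg)^2+V^{n/2}\|g\|_{2^*}^2.
\]
By the inequalities of H\"older and Sobolev, the right side has integral at most $C\|\nabla g\|_2^2$.
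\end{rem}

\section{First-Order Initial Value Problems}\label{sec:IVP}

We now specify $B$ as in \cite{AAM2,MT}. Define the matrices $\oA$ and $\uA$ by
\[
\oA v\coloneqq((\cA v)_\perp,v_{\|\mu})\quad\text{and}\quad\uA v\coloneqq(v_\perp,(\cA v)_{\|\mu}).
\]
By density, the ellipticity in \eqref{eq:ell} holds on $\Hil$. Taking $g=0$ there shows that $\Re A_{\perp\perp}\geq\lambda$ almost everywhere. So $\oA$ has a bounded inverse, and it maps $\Hil$ onto $\Hil$. Set
\begin{equation}\label{eq:hat}
B\coloneqq\uA\,\oA^{-1}=\begin{bmatrix}A_{\perp\perp}^{-1}&-A_{\perp\perp}^{-1}A_{\perp\|}&0\\A_{\|\perp}A_{\perp\perp}^{-1}&A_{\|\|}-A_{\|\perp}A_{\perp\perp}^{-1}A_{\perp\|}&0\\0&0&a\end{bmatrix}.
\end{equation}
Since $\Re\langle B\oA v,\oA v\rangle=\Re\langle\cA v,v\rangle$, condition \eqref{eq:B} holds with $\kappa$ and $K$ depending only on $\lambda$ and $\Lambda$. Theorem~\ref{thm:QE} then provides the projections $\chi^\pm$, the splitting $\Hil=\Hil^+\oplus\Hil^-$ and the semigroup $e^{-t[T]}$ described in Theorem~\ref{thm:Mc}.

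\subsection{Semigroup Representation of Solutions}

The system $\partial_tF+DBF=0$ reads
\begin{equation}\label{eq:CR}
\partial_tF_\perp=\gV^*(BF)_{\|\mu},\qquad\partial_tF_{\|\mu}=\gV(BF)_\perp.
\end{equation}
If $F=\oA\gV u=(\partial_{\nu_A}u,\gVp u)$, then
\begin{equation}\label{eq:algebra}
(BF)_\perp=\partial_tu\quad\text{and}\quad(F_\perp,(BF)_{\|\mu})=\cA\gV u.
\end{equation}

\begin{prop}\label{prop:rep}
The following hold:
\begin{enumerate}
\item For each $f\in\Hil^+$, there is a weak solution $u$ of \eqref{eq:main} with $\oA\gV u(t,\cdot)=e^{-t[T]}f$.
\item If $u$ is a weak solution of \eqref{eq:main} with $\sup_{t>0}\fint_t^{2t}\|\gV u(s,\cdot)\|_2^2\dd s<\infty$, then there exists $f\in\Hil^+$ such that $\oA\gV u(t,\cdot)=e^{-t[T]}f$ for almost every $t>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The function $F(t)=e^{-t[T]}f$ is smooth from $(0,\infty)$ into $\Hil$ and satisfies \eqref{eq:CR}. In particular, $(BF)_\perp$ is continuous with values in $\Wv$. Use Lemma~\ref{lem:G} to write $F_{\|\mu}(1)=\gV g$, and set
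\[
u(t,\cdot)\coloneqq g+\int_1^t(BF)_\perp(s)\dd s.
\]
The second equation in \eqref{eq:CR} gives $\gV u=((BF)_\perp,F_{\|\mu})=\oA^{-1}F$. By \eqref{eq:algebra}, the first equation then shows that $u$ is a weak solution.

(2) Let $F=\oA\gV u$. Lemma~\ref{lem:G} shows that $F(t)\in\Hil$ for almost every $t$. Fix $\rho\in\test((1,2))$ with integral one, and for $\varepsilon>0$ set
\[
u_\varepsilon(t,\cdot)\coloneqq\int\rho(s)u(t+\varepsilon s,\cdot)\dd s\quad\text{and}\quad F_\varepsilon\coloneqq\oA\gV u_\varepsilon.
\]
As the coefficients are $t$-independent, $u_\varepsilon$ is a weak solution and $F_\varepsilon$ is the corresponding mollification of $F$. Thus $F_\varepsilon$ is smooth from $[0,\infty)$ into $\Hil$. The hypothesis gives
\begin{equation}\label{eq:unif}
\sup_{\varepsilon>0}\|F_\varepsilon(0)\|_2<\infty\quad\text{and}\quad\sup_{s\geq2\varepsilon}\fint_s^{2s}\|F_\varepsilon(t)\|_2^2\dd t<\infty.
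\end{equation}

For each $t$, the function $(BF_\varepsilon)_\perp=\partial_tu_\varepsilon$ lies in $L^2$, and so does $\gVp\partial_tu_\varepsilon=\partial_t(F_\varepsilon)_{\|\mu}$. So it belongs to $\Wv$. Testing the equation with products $\psi(t)\varphi(x)$ and using \eqref{eq:algebra} gives
\[
\langle\partial_t(F_\varepsilon)_\perp,\varphi\rangle=\langle(BF_\varepsilon)_{\|\mu},\gV\varphi\rangle
\]
for all $\varphi\in\test(\R^n)$, and hence for all $\varphi\in\Wv$ by density. This proves that $F_\varepsilon(t)\in\D(T)$ and $\partial_tF_\varepsilon+TF_\varepsilon=0$.

The functions $F^\pm=\chi^\pm F_\varepsilon$ thus satisfy $\partial_tF^\pm=\mp[T]F^\pm$. Differentiating in $s$ shows that $e^{-(t-s)[T]}F^+(s)$ is constant for $s\in[0,t]$ and that $e^{-(s-t)[T]}F^-(s)$ is constant for $s\geq t$. By \eqref{eq:unif}, there is a sequence $s_j\to\infty$ along which $F^-(s_j)$ is bounded. So for all $k\in\Hil$,
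\[
\langle F^-(t),k\rangle=\langle F^-(s_j),(e^{-(s_j-t)[T]})^*k\rangle\to0.
\]
Therefore $F^-=0$, so $F_\varepsilon(0)\in\Hil^+$ and $F_\varepsilon(t)=e^{-t[T]}F_\varepsilon(0)$. By \eqref{eq:unif}, $F_\varepsilon(0)$ converges weakly to some $f\in\Hil^+$ along a sequence $\varepsilon\to0$. Since $F_\varepsilon\to F$ in $L^2_\loc((0,\infty);\Hil)$, the result follows.
\end{proof}

\subsection{The Trace Isomorphisms}

Let $Nv\coloneqq(-v_\perp,v_{\|\mu})$. This self-adjoint involution preserves $\Hil$ and $\D(D)$, and $ND=-DN$. The orthogonal projections $\frac12(I-N)$ and $\frac12(I+N)$ map $\Hil$ onto the Neumann data $L^2(\R^n)\oplus0$ and the Regularity data $0\oplus\cG$, respectively.

\begin{prop}\label{prop:iso}
Suppose that $A$ is block, or that $A$ is Hermitian and $a$ is real-valued. If $\epsilon\in\{-1,1\}$ and $\pi=\frac12(I+\epsilon N)$, then $\pi:\Hil^+\to\pi\Hil$ is bijective, and $\|f\|_2\eqsim\|\pi f\|_2$ for all $f\in\Hil^+$.
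\end{prop}

\begin{proof}
\textit{Block coefficients.} Here $NB=BN$, so $NTN=-T$ and $N\chi^+=\chi^-N$. If $f\in\Hil^+$, then $Nf\in\Hil^-$, so $2\chi^+\pi f=f$. If $k\in\pi\Hil$, then $Nk=\epsilon k$, so $2\pi\chi^+k=\chi^+k+\epsilon\chi^-Nk=k$. Hence the inverse is the bounded operator $2\chi^+$.

\textit{Hermitian coefficients.} Here \eqref{eq:hat} shows that $NB$ is self-adjoint. Let $f$ and $k$ belong to the same space $\Hil^\pm$, and set $F=e^{-t[T]}f$ and $G=e^{-t[T]}k$. Then
\[
\mp\partial_t\langle NBF,G\rangle=\langle DBF,NBG\rangle+\langle NBF,DBG\rangle=\langle BF,(DN+ND)BG\rangle=0.
\]
Comparing the limits as $t\to0$ and $t\to\infty$ gives the Rellich identity
\begin{equation}\label{eq:Rellich}
\langle NJf,k\rangle=0\qquad\text{if }f,k\in\Hil^+\text{ or }f,k\in\Hil^-.
\end{equation}
With $k=f$, this implies that
\begin{equation}\label{eq:Rellich2}
\kappa\|f\|_2^2\leq\Re\langle Jf,f\rangle=2\Re\langle Jf,\pi f\rangle=2\Re\langle Jf,(I-\pi)f\rangle\qquad\text{for }f\in\Hil^+.
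\end{equation}
So $\|f\|_2\lesssim\|\pi f\|_2$ on $\Hil^+$, and $\pi\Hil^+$ is closed.

To prove surjectivity, let $k\in\pi\Hil$ be orthogonal to $\pi\Hil^+$, and hence to $\Hil^+$. As $NJ$ is invertible on $\Hil$, we can write $k=NJf^++NJf^-$ with $f^\pm\in\Hil^\pm$. By \eqref{eq:Rellich}, the vector $NJf^-=k-NJf^+$ is orthogonal to both $\Hil^-$ and $\Hil^+$, so it vanishes. Then $Jf^+=Nk=\epsilon k$ is orthogonal to $(I-\pi)f^+$. Now \eqref{eq:Rellich2} gives $f^+=0$, so $k=0$.
\end{proof}

\section{Non-Tangential Estimates}\label{sec:NT}

For any $F\in L^2_\loc(\R^{n+1}_+)$, we have
\begin{equation}\label{eq:NT}
\sup_{t>0}\fint_t^{2t}\|F(s)\|_2^2\dd s\leq\|N_*F\|_2^2\lesssim\sq{F(t)}^2.
\end{equation}
Both bounds follow from Tonelli's theorem, the second because $N_*F(x)^2\lesssim\int_0^\infty\fint_{Q(x,s)}|F(s,y)|^2\dd y\frac{\dd s}s$.

\begin{thm}\label{thm:NT}
If $f\in\Hil$ and $F(t)=e^{-t[T]}f$, then $\sq{t\partial_tF}\eqsim\|f\|_2\eqsim\|N_*F\|_2$, and $F$ has Whitney limit $f$.
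\end{thm}

\begin{proof}
The first equivalence is Theorem~\ref{thm:Mc} with $\psi(z)=[z]e^{-[z]}$. The bound $\|f\|_2\leq\|N_*F\|_2$ follows from \eqref{eq:NT}, as $F(t)\to f$ in $L^2$.

For the reverse bound, we may take $f$ as in Proposition~\ref{prop:dec}, by density and Fatou's lemma. Set $Y_t\coloneqq\one_{\Omega_t}E_t\Pp f+z_t$. Then
\[
F(t)-R_tY_t=(e^{-t[T]}-R_t)f+R_tDv_t+R_t(w_t-\one_{\Omega_t}E_t\Pp f).
\]
Each term on the right has norm $\sq{\cdot}\lesssim\|f\|_2$. For the first, use Theorem~\ref{thm:Mc} with $\psi(z)=e^{-[z]}-(1+iz)^{-1}$. For the other two, use Lemma~\ref{lem:res}(1) and \eqref{eq:dec1}. So by \eqref{eq:NT}, it remains to bound $N_*(R_tY_t)$.

If $s\in(t,2t)$, then boundedly many cubes $Q\in\Delta_s$ meet $Q(x,t)$. For each of them, Lemma~\ref{lem:res}(3) and \eqref{eq:dec2} give
\[
\Big(\fint_Q|R_sY_s|^2\Big)^{1/2}\lesssim\sum_{m\in\Z^n}e^{-c|m|}\fint_{5(Q+\ell(Q)m)}|f|\lesssim\sum_{m\in\Z^n}e^{-c|m|}(1+|m|)^nMf(x).
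\]
Hence $N_*(R_tY_t)\lesssim Mf$ pointwise, and so $\|N_*F\|_2\lesssim\|f\|_2$.

For the Whitney limit, consider the subadditive operator
\[
\mathcal Of(x)\coloneqq\limsup_{t\to0^+}\Big(\fint_{W(x,t)}|F-f(x)|^2\Big)^{1/2}\leq N_*F(x)+|f(x)|.
\]
We have just shown that $\|\mathcal Of\|_2\lesssim\|f\|_2$, so it suffices to prove that $\mathcal Of=0$ for $f$ in the dense subspace $\D(T)$. For such $f$ we have $\|F(s)-f\|_2\lesssim s\|Tf\|_2$. The Lebesgue differentiation theorem and \eqref{eq:NT} then give
\[
\|\mathcal Of\|_2\leq\|N_*(\one_{\{s<\delta\}}(F-f))\|_2\lesssim\delta\|Tf\|_2
\]
for every $\delta>0$, as required.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:con}

\begin{proof}[Proof of Theorem~\ref{thm:Fatou}]
Take the splitting $\Hil=\Hil^+\oplus\Hil^-$ from Section~\ref{sec:IVP}. If $u$ is a weak solution with $N_*(\gV u)\in L^2$, then \eqref{eq:NT} and Proposition~\ref{prop:rep}(2) provide $f\in\Hil^+$ such that
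\begin{equation}\label{eq:final}
(\partial_{\nu_A}u,\gVp u)(t,\cdot)=\oA\gV u(t,\cdot)=e^{-t[T]}f,
\end{equation}
after modification on a null set. This converges to $f$ in $L^2$. The Whitney limit and the estimates follow from Theorem~\ref{thm:NT}, because $\oA$ and $\oA^{-1}$ are bounded and $t$-independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WP}]
For $\Neu$, let $\pi=\frac12(I-N)$ and $k=(h,0)$. For $\Reg$, let $\pi=\frac12(I+N)$ and $k=(0,\gV g)$. By Proposition~\ref{prop:iso}, there is exactly one $f\in\Hil^+$ with $\pi f=k$, and $\|f\|_2\eqsim\|k\|_2$. Proposition~\ref{prop:rep}(1) gives a weak solution $u$ that satisfies \eqref{eq:final}. By Theorem~\ref{thm:NT}, it solves the boundary value problem with the stated estimates, and $\pi\oA\gV u(t,\cdot)\to k$ in $L^2$.

Any other solution $\widetilde u$ with the same data satisfies \eqref{eq:final} for some $\widetilde f\in\Hil^+$. Taking Whitney limits gives $\pi\widetilde f=k$, so $\widetilde f=f$ and $\gV(u-\widetilde u)=0$. Thus $u-\widetilde u$ is constant, and the constant is zero unless $V\equiv0$.
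\end{proof}

\appendix

\section{Functional Calculus}\label{sec:app}

We state the two abstract Hilbert space results used above. For $0\leq\omega<\frac\pi2$, let $\Sigma_\omega$ be the closed bisector $\{z:|\arg(\pm z)|\leq\omega\text{ for some choice of sign}\}\cup\{0\}$. A closed operator $T$ is \textit{$\omega$-bisectorial} if its spectrum lies in $\Sigma_\omega$ and $\|(z-T)^{-1}\|\leq C_\theta/|z|$ outside $\Sigma_\theta$ for each $\theta\in(\omega,\frac\pi2)$. The first result is \cite[Proposition~3.3]{AAM2}; see also \cite[Proposition~3.1]{AAM1}.

\begin{thm}\label{thm:bisect}
Let $D$ be a self-adjoint operator on a Hilbert space $X$, and set $\Hil=\overline{\Ran(D)}$. Suppose that $\|B\|\leq K$ and that $\Re\langle Bv,v\rangle\geq\kappa\|v\|^2$ for all $v\in\Hil$, where $\kappa>0$. Then $DB$ is densely defined and $\omega$-bisectorial with $\omega=\arccos(\kappa/K)$, and there is a topological splitting $X=\Hil\oplus\Nul(DB)$. The restriction of $DB$ to $\Hil$ is injective, densely defined and $\omega$-bisectorial. All bounds depend only on $\kappa$ and $K$.
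\end{thm}

The second is McIntosh's theorem~\cite{Mc}, together with its standard consequences (see \cite[Corollary~E and Theorem~F]{ADM} and \cite[Chapters~2, 3 and~7]{Haase}). Set $[z]=\pm z$ when $\pm\Re z>0$.

\begin{thm}\label{thm:Mc}
Let $T$ be an injective $\omega$-bisectorial operator on a Hilbert space $\Hil$, and fix $\theta\in(\omega,\frac\pi2)$. Suppose that, for $S=T$ and for $S=T^*$,
\[
\int_0^\infty\|tS(I+t^2S^2)^{-1}f\|^2\frac{\dd t}t\leq C\|f\|^2\qquad\text{for all }f\in\Hil.
\]
Then $T$ has a bounded functional calculus for bounded holomorphic functions on the interior of $\Sigma_\theta$, which is compatible with adjoints and similarities. Moreover, the following hold:
\begin{enumerate}
\item If $\psi$ is holomorphic there, satisfies $|\psi(z)|\lesssim\min\{|z|,|z|^{-1}\}$ and does not vanish identically on either half of the bisector, then $\int_0^\infty\|\psi(tT)f\|^2\frac{\dd t}t\eqsim\|f\|^2$.
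\item The operators $\chi^\pm=\one_{\{\pm\Re z>0\}}(T)$ are complementary bounded projections that commute with $T$. Their ranges $\Hil^\pm$ give a topological splitting $\Hil=\Hil^+\oplus\Hil^-$.
\item The operator $[T]=T(\chi^+-\chi^-)$ has domain $\D(T)$, and $e^{-t[T]}$ is a bounded analytic $C_0$-semigroup with generator $-[T]$ that commutes with $\chi^\pm$. Both $e^{-t[T]}$ and its adjoint tend strongly to zero as $t\to\infty$.
\end{enumerate}
The bounds depend only on $C$, $\omega$, $\theta$, the resolvent bounds and, in (1), on $\psi$.
\end{thm}

\end{document}
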